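# Exact Gauge Completion of AdS₄ × M₇ Backgrounds in Constrained Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the supergauge completion of the Freund–Rubin background $\mathrm{AdS}_4\times M_7$, for every Einstein spin manifold $M_7$ of positive curvature, in the quadratically constrained superspace proposed by Fré and Grassi. We constrain only the coordinates of the broken supersymmetries and impose no separate condition on their differentials. The gauged Maurer–Cartan forms of $\mathrm{OSp}(8|4)$ violate the four-form Bianchi identity unless the Weyl tensor of $M_7$ vanishes. The exact solution follows by dressing them with powers of one nilpotent function $1+h$, where $h$ is the Weyl tensor contracted with four fermionic coordinates. We obtain the vielbein, gravitino, spin connection and three-form in closed form, to all orders in the fermions and in the curvature. The constraint is locally an admissible $\kappa$-gauge for every timelike membrane, so the result gives an exact supermembrane action on all these backgrounds.

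## 1 Introduction

The supermembrane [2] couples to the supervielbein and the super three-form of eleven-dimensional supergravity [3]. To write its action on a given bosonic solution, one has to reconstruct the dependence of these forms on the fermionic coordinates. This is the problem of gauge completion.

Closed answers are known for maximally supersymmetric solutions [4, 5] and for their quotients and reductions [6]. On a general background one has to expand. The second order was found in [7]. Tsimpis [8] gave recursion relations, solved them through fifth order, and summed them to first order in the background fields. The quartic membrane action is also discussed in [9]. Current work reflects this division. Two-loop computations on $\mathrm{AdS}_4\times S^7/\mathbb Z_k$ use the exact supercoset [10]. Those on its mass deformation use the expansion of [8] (see [11]), and membranes on general weak $G_2$ manifolds have been treated at quadratic order [12].

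For $\mathrm{AdS}_4\times M_7$ with $\mathcal N$ Killing spinors, the dependence on the $4\mathcal N$ unbroken coordinates is known exactly [13]. This is called mini superspace. To include the broken coordinates, Fré and Grassi [1] introduced two ideas. They gauged the Maurer–Cartan forms of $\mathrm{OSp}(8|4)$ with the $\mathfrak{so}(8)$ connection of the internal spinor bundle, and they imposed the $\mathrm{Sp}(4,\mathbb R)$-invariant constraint

$$\bar\vartheta_A\gamma_5\vartheta_B=0,\qquad A,B=1,\dots,8, \tag{1.1}$$

together with a second constraint on $d\vartheta$. They proposed that, for homogeneous $M_7$, the gauged forms then solve the supergravity equations after a shift of the spin connection. They left the three-form undetermined.

We keep both ideas. We show, however, that the four-form proposed in [1] is not closed when the Weyl tensor of $M_7$ is nonzero, and we find what is missing to all orders. Let tildes denote the gauged forms. A generic solution of (1.1) splits the eleven directions into three, labelled $i$, and eight, labelled $m$. The exact vielbein and three-form are

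$$V^i=f^{-1/3}\tilde V^i,\qquad V^m=f^{1/6}\tilde V^m,\qquad \mathbf A=\tilde{\mathbf A}+(1-f^{-1})\,\tilde V^0\tilde V^1\tilde V^2 ,$$

where $f=1+h$ and $h$ is linear in the Weyl tensor and quartic in $\vartheta$. The gravitino is equally explicit. Besides correcting [1], this extends its scope in four ways:

1. $M_7$ need not be homogeneous or admit Killing spinors.
2. The unbroken coordinates are free, so the whole mini superspace is included.
3. The second constraint is not needed.
4. The three-form is obtained.

To our knowledge, no closed nonlinear expression including the broken coordinates was known for these backgrounds beyond the locally spherical case. The result is not a finite-order formula: for nonzero Weyl tensor it contains terms of order at least eight in $\vartheta$.

Our method of integrating along fermionic rays comes from [4, 8, 14], and the separation of broken from unbroken coordinates is used in [6]. The powers of $f$ are those of the harmonic function in the membrane solution [15]. They also govern the membrane Newton–Cartan limit [16]. The new point is that a nilpotent shift of that function accounts for the whole completion.

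Sec. 2 recalls the superspace equations and gives a criterion for recognizing their solution. Secs. 3 and 4 describe the background and mini superspace. Sec. 5 introduces the constraint and exhibits the obstruction. The completion is stated and proved in sec. 6 and applied to the membrane in sec. 7. The appendices contain conventions and spinor identities.

## 2 The superspace equations of M-theory

We use the normalizations of [7], with $\omega$ of the opposite sign, and omit wedge products. The rheonomic parametrization of the free differential algebra is

$$dV^{\underline a}+\omega^{\underline a}{}_{\underline b}V^{\underline b}=\bar\Psi\Gamma^{\underline a}\Psi, \tag{2.1}$$

$$d\Psi+\tfrac14\omega^{\underline{ab}}\Gamma_{\underline{ab}}\Psi+V^{\underline a}\mathcal F_{\underline a}\Psi=\tfrac12V^{\underline a}V^{\underline b}\rho_{\underline{ab}}, \tag{2.2}$$

$$d\mathbf A=\mathbf F-\tfrac12\bar\Psi\Gamma_{\underline{ab}}\Psi\,V^{\underline a}V^{\underline b}. \tag{2.3}$$

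Here

$$\mathbf F=\tfrac1{24}F_{\underline{abcd}}V^{\underline a}V^{\underline b}V^{\underline c}V^{\underline d},\qquad \hat F=\tfrac1{24}F_{\underline{abcd}}\Gamma^{\underline{abcd}},\qquad \mathcal F_{\underline a}=\tfrac1{24}\big(3\hat F\Gamma_{\underline a}-\Gamma_{\underline a}\hat F\big).$$

We rely on the following standard fact [3, 13, 17]. *Every solution of the bosonic field equations is the restriction, with $\Psi=0$, of a solution of (2.1)–(2.3) on an $(11|32)$-dimensional supermanifold on which $(V,\Psi)$ is a coframe.* We call this supermanifold the true superspace. All our statements are local.

### 2.1 The radial equations

Let $\mathcal X$ be an odd vector bundle over a supermanifold $\mathcal X_0$, with fibre coordinates $\vartheta$. We write $\mathcal E$ for the Euler field $\vartheta\,\partial_\vartheta$ and for its Lie derivative, and $\iota$ for contraction with it. The *order* of a form is its eigenvalue under $\mathcal E$, so $d\vartheta$ has order one.

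Suppose $\mathcal X_0$ is mapped into the Lorentz frame bundle of the true superspace. Choose functions $\varepsilon$ and $\Lambda^{\underline{ab}}=-\Lambda^{\underline{ba}}$ on $\mathcal X$ that vanish at $\vartheta=0$. There is a unique extension of the map to $\mathcal X$ whose pullbacks satisfy

$$\iota V=0,\qquad \iota\Psi=\varepsilon,\qquad \iota\omega=\Lambda .$$

Indeed $(V,\Psi,\omega)$ is a parallelism, so these conditions give $k$ times the order $k$ part of the map in terms of lower orders. We choose the potential with $\iota\mathbf A=0$. Contracting (2.1)–(2.3) with $\mathcal E$ gives

$$\mathcal EV^{\underline a}+\Lambda^{\underline a}{}_{\underline b}V^{\underline b}=2\bar\varepsilon\Gamma^{\underline a}\Psi, \tag{2.4}$$

$$\mathcal E\Psi+\tfrac14\Lambda^{\underline{ab}}\Gamma_{\underline{ab}}\Psi=d\varepsilon+\tfrac14\omega^{\underline{ab}}\Gamma_{\underline{ab}}\varepsilon+V^{\underline a}\mathcal F_{\underline a}\varepsilon, \tag{2.5}$$

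$$\mathcal E\mathbf A=-\bar\varepsilon\Gamma_{\underline{ab}}\Psi\,V^{\underline a}V^{\underline b}. \tag{2.6}$$

### 2.2 A criterion for completion

Let $\mathcal H$ be a distribution spanned by eleven vector fields $X_{\underline a}$ that commute with $\mathcal E$ and are dual to the order zero vielbein $V_0^{\underline a}$. Consider candidates $V,\Psi,\omega,\mathbf A,F$, of which $V,\Psi,\mathbf A$ are correct at order zero. Let $\nu_{\underline{ab}}$ be one-forms that vanish on $\mathcal H$ and take values in a fixed linear space of matrices containing no nonzero antisymmetric matrix.

**Criterion.** *The candidates are the pullbacks of the true forms, and $\nu_{\underline{ab}}=0$, provided that:*

- *(a) eqs. (2.4) and (2.6) hold, and (2.5) holds up to terms linear in $\nu_{\underline{ab}}$ with coefficients of positive order;*
- *(b) eq. (2.1) holds up to $\nu^{\underline a}{}_{\underline b}V^{\underline b}$ whenever one of its two arguments lies in $\mathcal H$;*
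- *(c) eq. (2.3) holds on $\mathcal H$.*

To prove this, assume the conclusion at all orders below $k$. Then $V,\Psi,\mathbf A$ are correct at order $k$, by hypothesis if $k=0$ and by (a) otherwise.

Let $\delta\omega$ be the order $k$ error in the connection, and let $\nu$ stand for its own order $k$ part. By (b), $(\delta\omega-\nu)^{\underline a}{}_{\underline b}V_0^{\underline b}$ vanishes when one argument lies in $\mathcal H$. With both arguments in $\mathcal H$, we find that $\delta\omega_{\underline{ab}}(X_{\underline c})$ is symmetric in $\underline{bc}$. It is also antisymmetric in $\underline{ab}$, so it vanishes. With one argument arbitrary we then find $\delta\omega=\nu$. Thus $\nu$ is antisymmetric, and both vanish.

Finally, (c) determines $F$ at order $k$. This completes the induction.

## 3 Freund–Rubin backgrounds and the holonomy tensor

Take $\Gamma_a=\gamma_a\otimes1$ and $\Gamma_\alpha=\gamma_5\otimes\tau_\alpha$. Here $\gamma_5=\gamma_{0123}$ squares to $-1$, and the $\tau_\alpha$ are real and antisymmetric with $\{\tau_\alpha,\tau_\beta\}=-2\delta_{\alpha\beta}$. The background flux $F^0$ is defined by $\hat F^0=12e\gamma_5$. The radius of $\mathrm{AdS}_4$ is $1/(4e)$, and $M_7$ has Ricci tensor $24e^2\delta_{\alpha\beta}$. We denote the bosonic vielbein by $B^{\underline a}$.

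When $F=F^0$ and $\omega^{a\alpha}=0$, the operator in (2.2) is $d+\Delta+U$, with

$$\Delta=\tfrac14\omega^{ab}\gamma_{ab}-2eV^a\gamma_a\gamma_5\in\mathfrak{sp}(4,\mathbb R),\qquad U=-\tfrac14\omega^{\alpha\beta}\tau_{\alpha\beta}-eV^\alpha\tau_\alpha\in\mathfrak{so}(8). \tag{3.1}$$

On the bosonic background $\Delta$ is flat, while $U$ has curvature

$$\mathcal K=\tfrac12B^\alpha B^\beta K_{\alpha\beta},\qquad K_{\alpha\beta}=\tfrac14C_{\alpha\beta\gamma\delta}\Gamma^{\gamma\delta}. \tag{3.2}$$

The holonomy tensor $C$ is the Weyl tensor of $M_7$.

Fix any $\mathcal N$-dimensional space of Killing spinors, that is, of $U$-parallel sections. It need not contain all of them, and $\mathcal N=0$ is allowed. The internal spinor bundle splits into the *unbroken* subbundle that they span and its orthogonal complement, the *broken* subbundle. The connection $U$ preserves both, and $\mathcal K$ annihilates the first.

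## 4 The $\mathfrak{osp}(8|4)$ connection and mini superspace

Write an eleven-dimensional spinor as eight four-dimensional spinors $\Psi_A$. The triple $\Omega=(\Delta,U,\Psi)$ is an $\mathfrak{osp}(8|4)$ connection, with curvatures

$$d\Delta+\Delta^2+8e\,\Psi_A\bar\Psi_A\gamma_5,\qquad (dU+U^2)_{AB}+8e\,\bar\Psi_A\gamma_5\Psi_B,\qquad \varrho=(d+\Delta+U)\Psi . \tag{4.1}$$

Let $\mathcal T^{\underline a}$ be the left side of (2.1) minus its right side. The components of the first two curvatures along $\gamma_a\gamma_5$ and $\tau_\alpha$ are $-2e\mathcal T^a$ and $-e\mathcal T^\alpha$. Flat connections describe $\mathrm{AdS}_4\times S^7$ [4].

For any $\Omega$, the four-form $\mathbf G=\mathbf F^0-\frac12\bar\Psi\Gamma_{\underline{ab}}\Psi V^{\underline a}V^{\underline b}$ satisfies

$$d\mathbf G=\tfrac16F^0_{abcd}\mathcal T^aV^bV^cV^d+\bar\Psi\Gamma_{\underline{ab}}\varrho\,V^{\underline a}V^{\underline b}-\bar\Psi\Gamma_{\underline{ab}}\Psi\,\mathcal T^{\underline a}V^{\underline b}, \tag{4.2}$$

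because the remaining terms are those that cancel on $\mathrm{AdS}_4\times S^7$.

The gauge transform $\exp(-\theta)(d+\Omega)\exp\theta$ by an odd generator $\theta$ is the solution of

$$\begin{aligned}\mathcal E\Psi&=(d+\Delta+U)\theta,\\ \mathcal E\Delta&=-8e(\theta_A\bar\Psi_A-\Psi_A\bar\theta_A)\gamma_5,\\ \mathcal EU_{AB}&=-8e(\bar\theta_A\gamma_5\Psi_B-\bar\theta_B\gamma_5\Psi_A),\end{aligned} \tag{4.3}$$

where $\mathcal E=\theta\,\partial_\theta$. These equations contain (2.4) and (2.5), with $\varepsilon=\theta$, $\Lambda=0$ and $F=F^0$. The curvatures obey the same equations without the term $d\theta$.

Apply this transformation to the bosonic background, with $\theta$ in the unbroken subbundle. Call the result $\Omega_0=(\Delta_0,U_0,\psi)$, and its vielbein $V_0$. Since $\mathcal K\theta=0$, the curvature is still $\mathcal K$. Hence $\mathcal T=\varrho=0$, and $\mathbf G$ is closed. Integrating (2.6) gives its potential $\mathbf A_0$. The criterion, with $\mathcal H$ the horizontal distribution of the bosonic connection, shows that these are true forms.

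This is the mini superspace of [13]. In a basis of Killing spinors, $\Delta_0$, $\psi$ and the unbroken block of $U_0$ are the Maurer–Cartan forms of $\mathrm{OSp}(\mathcal N|4)$. The broken block of $U_0$ is the bosonic connection.

## 5 The constrained superspace

### 5.1 Solving the constraint

Let $\vartheta$ be the broken coordinates. We solve (1.1) by requiring all the $\vartheta_A$ to lie in a common plane $L\subset\mathbb R^4$ that is Lagrangian for the symplectic form $\bar u\gamma_5v$. The plane is itself a variable. Thus our constrained superspace $\Sigma$ has coordinates $(x,y,\theta,L,\vartheta)$ and dimension $(14|16+2\mathcal N)$. Its relation to the ideal generated by the constraint is explained in sec. 6.4.

For a dense open set of planes, the other form $\bar uv$ is nondegenerate on $L$. Then $\mathbb R^4=L\oplus\gamma_5L$. The involution equal to $\pm1$ on these summands anticommutes with $\gamma_5$ and is self-adjoint for $\bar uv$. It is therefore $n^a\gamma_5\gamma_a$ for a unit spacelike vector $n$.

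Until sec. 6.4 we work on this open set, in an $L$-dependent Lorentz frame where $n$ points along direction 3. The involution is then $\Gamma_*=\Gamma_{012}$. We write $S_\pm$ for its eigenspaces and $\Psi_\pm$ for the corresponding projections, so that $\vartheta\in S_+$. We split indices into $i=0,1,2$ and $m=(3,\alpha)$, and extend $C$ and $K$ by zero in direction 3.

### 5.2 Gauged Maurer–Cartan forms

Following [1], define $\tilde\Omega=\exp(-\vartheta)(d+\Omega_0)\exp\vartheta$. From now on $\mathcal E=\vartheta\,\partial_\vartheta$. Put

$$\chi=(d+\Delta_0+U_0)\vartheta,\qquad Q=\vartheta_A\bar\vartheta_A\gamma_5 .$$

Eqs. (4.3) and (1.1) give $(\mathcal E-1)\mathcal E\tilde\Psi=\mathcal M^2\tilde\Psi$, where

$$(\mathcal M^2\eta)_B=-8e\big[2\vartheta_A(\bar\vartheta_B\gamma_5\eta_A)-\vartheta_A(\bar\vartheta_A\gamma_5\eta_B)\big].$$

Orthogonality of the two subbundles gives $\mathcal M^2\psi=8eQ\psi$. Differentiating (1.1) gives $\bar\vartheta_{(A}\gamma_5\chi_{B)}=0$, and hence $\mathcal M^2\chi=24eQ\chi$. Finally, $\mathcal M^2$ annihilates $S_+$, which contains the image of $Q$. The series therefore stop:

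$$\tilde\Psi=(1+4eQ)(\psi+\chi),\qquad \tilde V^{\underline a}=V_0^{\underline a}+\bar\vartheta\Gamma^{\underline a}(2\psi+\chi+2eQ\chi). \tag{5.1}$$

We also define

$$\tilde{\mathbf A}=\mathbf A_0-\int_0^1dt\;\bar\vartheta\Gamma_{\underline{ab}}\tilde\Psi_t\,\tilde V_t^{\underline a}\tilde V_t^{\underline b}, \tag{5.2}$$

where the subscript means that $\vartheta$ and $\chi$ in (5.1) are multiplied by $t$. The integrand is polynomial in $t$.

The same calculation for the curvatures, using $\mathcal K\vartheta\in S_+$, gives

$$\tilde\varrho=\mathcal K\vartheta,\qquad \tilde{\mathcal T}^i=\tfrac12B^mB^nJ^i{}_{mn},\qquad \tilde{\mathcal T}^m=0,\qquad J^i{}_{mn}\equiv\bar\vartheta\Gamma^iK_{mn}\vartheta . \tag{5.3}$$

The motion of the plane is measured by the one-forms $\xi^i=\frac12\tilde\omega^{i3}+2e\tilde V^i$. They form the block of $\tilde\Delta$ mapping $S_+$ to $S_-$, and (4.3) shows that they are independent of $\vartheta$. The first equation of (4.3) splits into

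$$\begin{aligned}\mathcal E\tilde\Psi_+&=d\vartheta+\tfrac14\big(\tilde\omega^{ij}\Gamma_{ij}+\tilde\omega^{mn}\Gamma_{mn}\big)\vartheta+e\tilde V^m(\Gamma_{3m}+2\delta_{m3})\vartheta,\\ \mathcal E\tilde\Psi_-&=\xi^i\Gamma_{i3}\vartheta .\end{aligned} \tag{5.4}$$

We take $\mathcal H$ to be the distribution $\psi=\xi=\chi=0$. On it, $\tilde\Psi=0$ and $\tilde V=B$. Since $\chi$ is linear in $\vartheta$, it is of the type required in sec. 2.2.

### 5.3 The obstruction

Up to normalization, the vielbein and gravitino of [1, sec. 8] are (5.1) with $\mathcal N=0$ and $\xi=0$. Their four-form is $\mathbf G$ evaluated on these forms. By (4.2) and (5.3), the part of its differential that has order two and contains $\chi$ is

$$\bar\chi\Gamma_{\underline{ab}}\mathcal K\vartheta\,B^{\underline a}B^{\underline b}.$$

The component along $\chi B^iB^jB^\alpha B^\beta$ is proportional to $\Gamma_{ij}K_{\alpha\beta}\vartheta$. This is nonzero wherever $C\neq0$, so no three-form potential exists. A shift of the spin connection cannot help, since $\omega$ does not appear in $\mathbf G$.

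## 6 Gauge completion in the constrained superspace

Define $I_i{}^{mn}=\bar\vartheta\Gamma_i\Gamma^{mn}\vartheta$ and

$$h=\tfrac1{48}C_{mnpq}\,I^{i\,mn}I_i{}^{pq},\qquad \sigma=\tfrac13I_i{}^{mn}\,\Gamma^iK_{mn}\vartheta,\qquad f=1+h . \tag{6.1}$$

Then $\sigma\in S_+$ and $\delta h=\delta\bar\vartheta\,\sigma$ for variations within $S_+$. As $\vartheta$ has at most sixteen components, $h^5=0$, and every power of $f$ is a polynomial.

**Main result.** *For every Freund–Rubin background $\mathrm{AdS}_4\times M_7$, there is a choice of fermionic coordinates, Lorentz frame and three-form gauge in which the true superspace forms pull back to $\Sigma$ as*

$$\boxed{\begin{aligned}V^i&=f^{-1/3}\tilde V^i,\qquad\qquad V^m=f^{1/6}\tilde V^m,\\ \Psi&=f^{-1/6}\tilde\Psi_++f^{1/3}\tilde\Psi_-+f^{-5/6}\big(\tfrac1{12}V^m\Gamma_m-\tfrac16V^i\Gamma_i\big)\sigma,\\ \mathbf A&=\tilde{\mathbf A}+(1-f^{-1})\,\tilde V^0\tilde V^1\tilde V^2 .\end{aligned}} \tag{6.2}$$

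*The spin connection and the flux are given by (6.6) and (6.8). In particular, all of (2.1)–(2.3) hold.*

We prove this by checking the criterion, with $\mathcal X_0$ the locus $\vartheta=0$ in $\Sigma$. Set

$$c_i=-\tfrac16,\qquad c_m=\tfrac1{12},\qquad \zeta=f^{-5/6}\sigma,\qquad \lambda=f^{-1/6}\tilde\Psi_++f^{1/3}\tilde\Psi_- .$$

Then $V^{\underline a}=f^{2c_{\underline a}}\tilde V^{\underline a}$ and $\Psi=\lambda+\sum c_{\underline a}V^{\underline a}\Gamma_{\underline a}\zeta$. The gauge is

$$\varepsilon=f^{-1/6}\vartheta,\qquad \Lambda^{mn}=\tfrac16\bar\varepsilon\Gamma^{mn}\zeta,\qquad \Lambda^{ij}=\Lambda^{im}=0 . \tag{6.3}$$

We abbreviate

$$w=\bar\varepsilon\zeta,\qquad r=\bar\zeta\zeta,\qquad r_{\underline{abc}}=\bar\zeta\Gamma_{\underline{abc}}\zeta,\qquad r_{\underline{abcd}}=\bar\zeta\Gamma_{\underline{abcd}}\zeta,\qquad \mathcal J=f^{-2/3}J .$$

Since $\bar\vartheta\sigma=4h$, we have $w=\mathcal E\log f$. Since $\bar\vartheta\Gamma^{mn}\vartheta=0$, we have $\bar\varepsilon\Gamma^i\zeta=0$.

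Finally, define functions $\varphi_m$ and a one-form $\nu$ vanishing on $\mathcal H$ by

$$d\log f=V^m\varphi_m+\bar\lambda\zeta+\nu , \tag{6.4}$$

and put $u_m=\varphi_m+12ef^{-1/6}\delta_{m3}$. There is no $V^i$ term in (6.4). Along the horizontal $i$ directions $y$ is fixed and $\vartheta$ undergoes only an $\mathrm{SO}(1,2)$ rotation, which preserves $h$.

### 6.1 The vielbein and the spin connection

From $\mathcal E\tilde V^{\underline a}=2\bar\vartheta\Gamma^{\underline a}\tilde\Psi$ we get

$$\mathcal EV^{\underline a}=2c_{\underline a}wV^{\underline a}+2\bar\varepsilon\Gamma^{\underline a}\lambda . \tag{6.5}$$

The $\zeta$ part of $\Psi$ contributes $2c_{\underline a}wV^{\underline a}+\Lambda^{\underline a}{}_{\underline b}V^{\underline b}$ to $2\bar\varepsilon\Gamma^{\underline a}\Psi$. Hence (2.4) holds.

Differentiating (6.2) and using (5.3) gives

$$\begin{aligned}dV^i={}&-\tfrac13d\log f\,V^i-\tilde\omega^i{}_jV^j-2f^{-1/2}\xi^iV^3-4ef^{-1/6}V^3V^i\\&+\bar\lambda_+\Gamma^i\lambda_++f^{-1/3}\big(\bar{\tilde\Psi}_-\Gamma^i\tilde\Psi_-+\tilde{\mathcal T}^i\big),\\ dV^m={}&\tfrac16d\log f\,V^m-\tilde\omega^m{}_nV^n+2f^{1/2}\delta^m_3\,\xi_iV^i+\bar\lambda\Gamma^m\lambda .\end{aligned}$$

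We compare these with

$$\bar\Psi\Gamma^{\underline a}\Psi=\bar\lambda\Gamma^{\underline a}\lambda+2\sum c_{\underline b}(\bar\lambda\Gamma^{\underline a}\Gamma_{\underline b}\zeta)V^{\underline b}+\sum c_{\underline b}c_{\underline c}\,r^{\underline a}{}_{\underline{bc}}V^{\underline b}V^{\underline c}.$$

The terms $(\bar\lambda\zeta)V^{\underline a}$ match. A remainder $\frac12T_{\underline a,\underline{bc}}V^{\underline b}V^{\underline c}$ in $dV_{\underline a}-\bar\Psi\Gamma_{\underline a}\Psi$ is cancelled by the contorsion $\frac12(T_{\underline a,\underline{bc}}-T_{\underline b,\underline{ac}}-T_{\underline c,\underline{ab}})V^{\underline c}$. This leads to

$$\begin{aligned}\omega^{ij}&=\tilde\omega^{ij}-\tfrac13\bar\lambda\Gamma^{ij}\zeta-\tfrac1{36}r^{ijk}V_k,\\ \omega^{mn}&=\tilde\omega^{mn}+\tfrac16\bar\lambda\Gamma^{mn}\zeta+\tfrac16(V^m\varphi^n-V^n\varphi^m)+\big(\tfrac5{144}r_i{}^{mn}-\tfrac12\mathcal J_i{}^{mn}\big)V^i,\\ \omega^{im}&=2f^{1/2}\xi^i\delta^m_3+\tfrac13\bar\lambda\Gamma^m\Gamma^i\zeta-\tfrac13u^mV^i+\big(\tfrac12\mathcal J^{im}{}_n-\tfrac1{144}r^{im}{}_n\big)V^n .\end{aligned} \tag{6.6}$$

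With this connection, the torsion is $\nu^{\underline a}{}_{\underline b}V^{\underline b}$ plus products of two one-forms that both vanish on $\mathcal H$. Explicitly,

$$\nu_{ij}=-\tfrac13\nu\,\eta_{ij},\qquad \nu_{mn}=\tfrac16\nu\,\delta_{mn},\qquad \nu_{mi}=0,$$

$$\nu^i{}_n=f^{-1/2}\Big[2h\,\xi^i\delta^3_n-(\tilde V^m-B^m)J^i{}_{mn}+\tfrac12\bar{\tilde\Psi}_-\Gamma_n\Gamma^i\sigma\Big]. \tag{6.7}$$

These forms vanish on $\mathcal H$, and no nonzero matrix of this shape is antisymmetric. Condition (b) follows.

### 6.2 The three-form

Write $\tilde v=\tilde V^0\tilde V^1\tilde V^2$. By (B.1) and (5.2),

$$\mathcal E\tilde v=\bar\vartheta\Gamma_{ij}\tilde\Psi\,\tilde V^i\tilde V^j,\qquad \mathcal E\tilde{\mathbf A}=-\bar\vartheta\Gamma_{\underline{ab}}\tilde\Psi\,\tilde V^{\underline a}\tilde V^{\underline b}.$$

Counting powers of $f$, we find

$$\mathcal E\mathbf A=-\bar\varepsilon\Gamma_{\underline{ab}}\lambda\,V^{\underline a}V^{\underline b}+w\,V^0V^1V^2 .$$

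The last term is exactly the contribution of the $\zeta$ part of $\Psi$ to the right side of (2.6). Indeed, the $V^iV^mV^n$ component of that contribution is proportional to $c_i+2c_m=0$, and components with an odd number of indices $m$ vanish by chirality. So (2.6) holds.

We now define $F$ by condition (c). On $\mathcal H$, only terms of (5.2) linear in $\psi,\chi$ can contribute to the differential. Their covariant derivatives there are $0$ and $\mathcal K\vartheta$, and $Q\mathcal K\vartheta=0$. Thus, on $\mathcal H$,

$$d\tilde{\mathbf A}=12e\,\tilde V^3\tilde v-\tfrac12\bar\vartheta\Gamma_{\underline{ab}}\mathcal K\vartheta\,\tilde V^{\underline a}\tilde V^{\underline b},\qquad d\tilde v=-12e\,\tilde V^3\tilde v+\tfrac12\bar\vartheta\Gamma_{ij}\mathcal K\vartheta\,\tilde V^i\tilde V^j .$$

It follows that $d\mathbf A=-d(f^{-1}\tilde v)-\frac12\bar\vartheta\Gamma_{mn}\mathcal K\vartheta\,\tilde V^m\tilde V^n$ on $\mathcal H$, and hence

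$$\begin{aligned}\mathbf F={}&u_mV^mV^0V^1V^2-\tfrac14f^{-2/3}\,\bar\vartheta\Gamma_{\underline{ab}}K_{mn}\vartheta\,V^{\underline a}V^{\underline b}V^mV^n\\&-\tfrac12\sum c_{\underline c}c_{\underline d}\,r_{\underline{abcd}}V^{\underline a}V^{\underline b}V^{\underline c}V^{\underline d}.\end{aligned} \tag{6.8}$$

With $Y$ and $Y_C$ as defined in appendix B, this reads

$$\hat F=-u_m\Gamma^m\Gamma_*+x^i{}_{mn}\Gamma_i\Gamma_*\Gamma^{mn}+\mathcal Y,$$

$$x_{imn}=\tfrac12\mathcal J_{imn}-\tfrac1{48}r_{imn},\qquad \mathcal Y=f^{-2/3}Y_C-\tfrac1{12}Y[\zeta].$$

The matrix $\mathcal Y$ annihilates $S_-$. Put $\hat u=u_m\Gamma^m$, $Z_i=x_{imn}\Gamma^{mn}$ and $\hat Z=\Gamma^iZ_i$. The definition of $\mathcal F_{\underline a}$ gives

$$\begin{aligned}\mathcal F_i\varepsilon&=\tfrac16\Gamma_i\hat u\,\varepsilon+\tfrac1{12}\big(3Z_i-2\Gamma_i\hat Z+\Gamma_i\mathcal Y\big)\varepsilon,\\ \mathcal F_m\varepsilon&=\big(\tfrac16u_m+\tfrac1{12}u^n\Gamma_{nm}\big)\varepsilon+\tfrac1{24}\big(2\Gamma_m\hat Z-12x_{inm}\Gamma^i\Gamma^n-\Gamma_m\mathcal Y\big)\varepsilon .\end{aligned} \tag{6.9}$$

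### 6.3 The gravitino

It remains to check (2.5). From (6.5) and $\mathcal E\zeta=(3-\frac56w)\zeta$ we have

$$\begin{aligned}\mathcal E\Psi={}&f^{-1/6}\mathcal E\tilde\Psi_++f^{1/3}\mathcal E\tilde\Psi_--\tfrac16w\lambda_++\tfrac13w\lambda_-\\&+\sum c_{\underline a}\Big[2\bar\varepsilon\Gamma^{\underline a}\lambda+\big(3-\tfrac56w+2c_{\underline a}w\big)V^{\underline a}\Big]\Gamma_{\underline a}\zeta ,\end{aligned}$$

while $d\varepsilon=f^{-1/6}d\vartheta-\frac16(V^m\varphi_m+\bar\lambda\zeta+\nu)\varepsilon$. The term $\nu\varepsilon$ is allowed by (a). We insert (5.4), (6.6) and (6.9), and sort the other terms into five groups.

**1. Terms with $d\vartheta$, $\tilde\omega$ or $\xi$.** They agree immediately by (5.4).

**2. Terms with $e$ or $\varphi_m$.** The spin connection and $d\varepsilon$ contribute

$$-\tfrac16V^i\Gamma_i\hat u\,\varepsilon-V^m\big(\tfrac16\varphi_m+\tfrac1{12}\varphi^n\Gamma_{nm}\big)\varepsilon .$$

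Adding the $u$ terms of (6.9) leaves $ef^{-1/6}V^m(\Gamma_{3m}+2\delta_{m3})\varepsilon$. This is the remaining term of $f^{-1/6}\mathcal E\tilde\Psi_+$.

**3. Terms with $\lambda$.** The equation for $\lambda_+$ is $-\frac16$ times the identity (B.8). The equation for $\lambda_-$ is $\frac1{24}$ times (B.9).

**4. Terms linear in the Weyl tensor.** The left side contributes $3\sum c_{\underline a}V^{\underline a}\Gamma_{\underline a}\zeta$. On the right we keep the parts of $x$, $\mathcal Y$ and $\omega$ that contain $\mathcal J$ or $Y_C$. For these, (B.5) and (B.6) give

$$Z_i\varepsilon=\tfrac12\Gamma_i\zeta,\qquad \hat Z\varepsilon=\tfrac32\zeta,\qquad \mathcal Y\varepsilon=-3\zeta .$$

The coefficient of $V^i$ receives $-\frac18\Gamma_i\zeta$ from the connection and $-\frac38\Gamma_i\zeta$ from the flux. The sum is $3c_i\Gamma_i\zeta$.

The coefficient of $V^m$ receives $\frac14\mathcal J_{inm}\Gamma^i\Gamma^n\varepsilon$ from the connection and $\frac14\Gamma_m\zeta-\frac14\mathcal J_{inm}\Gamma^i\Gamma^n\varepsilon$ from the flux. The sum is $3c_m\Gamma_m\zeta$.

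**5. Terms $V\varepsilon\zeta\zeta$.** For the remaining parts of $x$ and $\mathcal Y$, (B.7) gives

$$Z_i\varepsilon=-\tfrac16w\Gamma_i\zeta,\qquad \hat Z\varepsilon=-\tfrac12w\zeta,\qquad \mathcal Y\varepsilon=\tfrac23w\zeta+\tfrac16r\varepsilon .$$

The coefficient of $V^i$ on the left is

$$-\tfrac16\Gamma_i\big[-\tfrac76w\zeta+\tfrac16(w\zeta-r\varepsilon)\big]=\Gamma_i\big(\tfrac16w\zeta+\tfrac1{36}r\varepsilon\big).$$

On the right, the connection gives $\frac1{72}\Gamma_i(5w\zeta+r\varepsilon)$ and the flux gives $\frac1{72}\Gamma_i(7w\zeta+r\varepsilon)$. The two sides agree.

The coefficients of $V^m$ on the left and on the right are, respectively,

$$-\Gamma_m\big(\tfrac1{24}w\zeta+\tfrac1{72}r\varepsilon\big)+\tfrac1{72}(\bar\varepsilon\Gamma_{nm}\zeta)\Gamma^n\zeta,$$

$$-\Gamma_m\big(\tfrac5{72}w\zeta+\tfrac1{144}r\varepsilon\big)+\tfrac1{144}r_{inm}\Gamma^i\Gamma^n\varepsilon .$$

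They agree by (B.10).

Condition (a) therefore holds, and the main result is proved for generic planes.

The criterion also implies that (6.7) vanishes, which gives an independent check. At $\theta=0$, its component along $\psi_-$ requires

$$2(\bar\vartheta\Gamma^m\psi_-)J^i{}_{mn}=\tfrac12\bar\psi_-\Gamma_n\Gamma^i\sigma .$$

This follows directly from (B.5), $K_{pq}\psi=0$ and $[\Gamma_n,K_{pq}]=C_{pqnm}\Gamma^m$.

### 6.4 Covariant form

The result can be written without reference to $n$. Define

$$\mathcal C_{ABCD}=C_{\alpha\beta\gamma\delta}\,\tau^{\alpha\beta}_{AB}\tau^{\gamma\delta}_{CD},\qquad s_{AB}=\bar\vartheta_A\vartheta_B,\qquad s^a_{AB}=\bar\vartheta_A\gamma_5\gamma^a\vartheta_B .$$

By appendix B.2,

$$h=\tfrac1{24}\mathcal C_{ABCD}s_{AC}s_{BD},\qquad \sigma_A=-\tfrac16\mathcal C_{ABCD}s_{BC}\vartheta_D . \tag{6.10}$$

Let $h^a$, $h^{ab}$ and $\sigma^a$ be obtained from these by replacing one or both factors $s$ with $s^a$, $s^b$. On a generic plane $s^a=n^as$, so they equal $n^ah$, $n^an^bh$ and $n^a\sigma$. Then (6.2) becomes

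$$\begin{aligned}V^a={}&f^{-1/3}\tilde V^a+\frac{f^{1/6}-f^{-1/3}}{h}\,h^{ab}\tilde V_b,\qquad V^\alpha=f^{1/6}\tilde V^\alpha,\\ \Psi={}&\frac{f^{-1/6}+f^{1/3}}2\,\tilde\Psi+\frac{f^{-1/6}-f^{1/3}}{2h}\,h^a\gamma_5\gamma_a\tilde\Psi-\tfrac16f^{-7/6}\tilde V^a\gamma_a\sigma\\&-\big(\tfrac16f^{-7/6}+\tfrac1{12}f^{-2/3}\big)\tilde V_a\gamma_5\sigma^a+\tfrac1{12}f^{-2/3}\tilde V^\alpha\Gamma_\alpha\sigma,\\ \mathbf A={}&\tilde{\mathbf A}+\tfrac16f^{-1}\epsilon_{abcd}\tilde V^a\tilde V^b\tilde V^ch^d .\end{aligned} \tag{6.11}$$

The quotients by $h$ are understood as power series.

The gauge (6.3) is also polynomial, with $\Lambda^{a\beta}=-\frac16f^{-1}\bar\vartheta\tau^\beta\sigma^a$. It therefore makes sense for unconstrained $\vartheta$, and sec. 2.1 turns $(x,y,\theta,\vartheta)$ into coordinates on the true superspace. Both sides of (6.11) are smooth on $\Sigma$. By continuity, (6.11) holds for every Lagrangian plane.

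The non-generic planes are the kernels of $\ell^a\gamma_a$ for null vectors $\ell$. On them $s=0$, and the corrections reduce to $\frac12h^{ab}\tilde V_b$ in $V^a$ and $-\frac14\tilde V_a\gamma_5\sigma^a$ in $\Psi$. This is an instance of the quartic truncation familiar from light-cone gauges [18].

The locus of [1] is recovered by taking $\mathcal N=0$ and $L$ constant in a basis of $\mathrm{AdS}_4$ Killing spinors, so that $\xi=0$. The traceless tensors of $\mathrm{Sp}(4)$ are spanned by products of vectors from a common Lagrangian plane [19]. Hence a polynomial in $\vartheta,d\vartheta$ that vanishes for all constant planes lies in the ideal generated by their symplectic contractions. This is the differential ideal of the two constraints of [1], so (6.11) holds modulo that ideal.

## 7 The supermembrane

Inserting (6.11) into the action of [2], which is the volume defined by $V$ plus the integral of $\mathbf A$, gives the exact membrane action on $\Sigma$.

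The constraint is locally an admissible $\kappa$-gauge for any membrane with Lorentzian induced metric. To see this, recall that $\kappa$-symmetry shifts the fermions along a 16-dimensional eigenspace of the worldvolume Clifford element $\Gamma_{\rm wv}$. Null vectors of $\mathrm{AdS}_4$ span four dimensions, so we can choose one, $\ell$, with nonzero component $\ell_\perp$ normal to the membrane.

The tangential part of $\ell\cdot\Gamma$ commutes with $\Gamma_{\rm wv}$, and the normal part anticommutes with it. An eigenspinor annihilated by $\ell\cdot\Gamma$ is therefore annihilated by the invertible matrix $\ell_\perp\cdot\Gamma$, and so vanishes. Thus the $\kappa$-variations span a complement to $L\otimes\mathbb R^8$, for $L=\ker(\ell^a\gamma_a)$ and for all nearby planes.

The supersolvable gauge is especially simple. Take $\mathcal N=0$ and $\xi=0$. Let $E^m$, $\nabla$ and $R_{mnpq}$ be the vielbein, connection and curvature of the Ricci-flat cone $dz^2+(2ez)^2ds^2(M_7)$, with $E^3=-dz$. In Poincaré coordinates,

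$$B^i=H^{-1/3}dx^i,\qquad B^m=H^{1/6}E^m,\qquad H=(2ez)^{-6}.$$

Set $\vartheta=H^{-1/6}\Theta$. Then $\chi=H^{-1/6}\nabla\Theta$ and $Q\chi=0$. With $\Pi^i=dx^i+\bar\Theta\Gamma^i\nabla\Theta$, eq. (6.2) gives

$$V^i=\mathsf H^{-1/3}\Pi^i,\qquad V^m=\mathsf H^{1/6}E^m,\qquad \mathbf A=-\mathsf H^{-1}\Pi^0\Pi^1\Pi^2-\tfrac12\bar\Theta\Gamma_{mn}\nabla\Theta\,E^mE^n, \tag{7.1}$$

where

$$\mathsf H=Hf=H+\tfrac1{48}R_{mnpq}\,(\bar\Theta\Gamma^i\Gamma^{mn}\Theta)(\bar\Theta\Gamma_i\Gamma^{pq}\Theta). \tag{7.2}$$

For the flat cone these are the supersolvable forms of [5]. For any other cone, the only changes are the covariant derivative and the quartic term in (7.2).

## 8 Conclusions

The completion of $\mathrm{AdS}_4\times M_7$ on the Fré–Grassi quadric rests on three ingredients. Mini superspace accounts for the unbroken coordinates. The gauged Maurer–Cartan forms introduce the broken ones. The dressing (6.2) then supplies the remaining dependence on the Weyl tensor. No derivative of that tensor appears in $V$, $\Psi$ or $\mathbf A$. The formulae apply directly to $Q^{111}$, $M^{111}$, $V^{5,2}$, $N^{010}$, the squashed sphere and inhomogeneous Einstein manifolds.

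For $\mathcal N=8$ there is no constraint and we recover the full supercoset. For $C\neq0$ we have not obtained the superfields away from the quadric. The classical membrane does not need them locally, by sec. 7. Whether the constraint is compatible with pure spinor quantization, as suggested in [1], is a separate question that we have not addressed.

## Appendix A. Index conventions

1. $\underline a,\underline b,\dots=0,\dots,10$ are flat indices, with signature $(-+\dots+)$.
2. $a,b,\dots=0,\dots,3$ refer to $\mathrm{AdS}_4$, and $\alpha,\beta,\dots=4,\dots,10$ to $M_7$.
3. $i,j,k=0,1,2$ and $m,n,p,q=3,\dots,10$ refer to the splitting defined by $L$.
4. $A,B,\dots=1,\dots,8$ label internal spinor components.

We take $\epsilon_{012}=\epsilon_{0123}=1$. Forms of degrees $d_1,d_2$ and Grassmann parities $\pi_1,\pi_2$ commute up to the sign $(-1)^{d_1d_2+\pi_1\pi_2}$. Gamma matrices are real, and $\overline{\Gamma_{\underline a}\eta}=-\bar\eta\Gamma_{\underline a}$. For anticommuting spinors, $\bar\eta\Gamma^{(k)}\eta'$ is symmetric for $k=0,3,4$ and antisymmetric for $k=1,2$.

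## Appendix B. Spinor identities

### B.1 The 3+8 decomposition

We have $S_+=\mathbb R^2\otimes\mathbf 8_s$ and $S_-=\mathbb R^2\otimes\mathbf 8_c$. The $\Gamma_m$ exchange these spaces and act on the second factor as real symmetric matrices. The $\Gamma_i$ and the spinor pairing act on the first factor, with a relative sign between $S_+$ and $S_-$. Also

$$\Gamma_{ij}=\epsilon_{ijk}\Gamma^k\Gamma_*,\qquad \epsilon_{ijk}\Gamma^{jk}=-2\Gamma_i\Gamma_* . \tag{B.1}$$

Anticommuting two-component spinors satisfy

$$(\bar ab)c+(\bar bc)a+(\bar ca)b=0,\qquad (\bar a\Gamma^ib)\Gamma_ic=-2(\bar ac)b-(\bar ab)c . \tag{B.2}$$

On $\mathbf 8_s$ the completeness relation is

$$(\Gamma^{mn})_{AB}(\Gamma_{mn})_{CD}=8(\delta_{AC}\delta_{BD}-\delta_{AD}\delta_{BC}). \tag{B.3}$$

For $\eta\in S_+$, put $Y[\eta]=\frac1{24}(\bar\eta\Gamma_{mnpq}\eta)\Gamma^{mnpq}$. By self-duality it vanishes on $S_-$, and completeness gives on $S_+$

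$$Y[\eta]_{AB}=16\,\bar\eta_A\eta_B-2\delta_{AB}\,\bar\eta\eta . \tag{B.4}$$

### B.2 Identities with the Weyl tensor

Extended by zero, $C$ lies in the irreducible representation $\mathbf{300}$ of $\mathrm{Spin}(8)$. The traces and the totally antisymmetric part of $\mathcal C=C_{mnpq}\Gamma^{mn}\otimes\Gamma^{pq}$ lie in representations of smaller dimension, so they vanish. Thus $\mathcal C$ has all the symmetries of a Weyl tensor.

Consider

$$(I_i{}^{mn}K_{mn}\vartheta)_A=\tfrac14\mathcal C_{ABCD}(\bar\vartheta_C\Gamma_i\vartheta_D)\vartheta_B .$$

Its spin $\frac32$ part is totally antisymmetric in $BCD$, and vanishes by the Bianchi identity. Only its $\Gamma$-trace survives, so

$$I_i{}^{mn}K_{mn}\vartheta=J_{imn}\Gamma^{mn}\vartheta=\Gamma_i\sigma . \tag{B.5}$$

Evaluating the trace with (B.2) gives the expression for $\sigma$ in (6.10). The expression for $h$ follows from $\bar\vartheta\sigma=4h$.

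Next define

$$Y_C=-\tfrac14(\bar\vartheta\Gamma_{pq}K_{mn}\vartheta)\Gamma^{pqmn}=-\tfrac1{16}C^{mnm'n'}(\bar\vartheta\Gamma_{m'n'pq}\vartheta)\Gamma_{mn}{}^{pq}.$$

A commutator with $\Gamma_{mn}$ acts on the indices of a four-form as a derivation. Since $C$ is traceless and $C^{mnpq}\Gamma_{mn}\Gamma_{pq}=0$, this gives

$$Y_C=-\tfrac1{64}C^{mnpq}\big[\Gamma_{mn},[\Gamma_{pq},Y[\vartheta]]\big]=\tfrac1{32}C^{mnpq}\,\Gamma_{mn}Y[\vartheta]\Gamma_{pq}.$$

By (B.4), $Y_C$ vanishes on $S_-$ and equals $\frac12\mathcal C_{ABCD}s_{BC}$ on $S_+$. Comparing with (6.10),

$$Y_C\,\vartheta=-3\sigma . \tag{B.6}$$

In terms of the two components of $\vartheta_A$, the function $h$ is a nonzero multiple of $\mathcal C_{ABCD}\vartheta^1_A\vartheta^1_B\vartheta^2_C\vartheta^2_D$. The complete contraction of its square is the Gauss–Bonnet invariant of $\mathcal C$. For a traceless tensor this is a nonzero multiple of $|\mathcal C|^2$. Hence $h^2\neq0$ wherever $C\ne0$, and (6.2) then has terms of order eight.

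### B.3 Fierz identities

Let $\varepsilon,\zeta\in S_+$ be anticommuting, with $\bar\varepsilon\Gamma^i\zeta=0$. Then (B.2) gives

$$\varepsilon_A\bar\zeta_A=\zeta_A\bar\varepsilon_A=-\tfrac12w,\qquad \zeta_A\bar\zeta_A=-\tfrac12r .$$

Together with (B.3) and (B.4), these imply

$$(\bar\varepsilon\Gamma^{mn}\zeta)\Gamma_{mn}\zeta=4(w\zeta-r\varepsilon),\qquad r_{imn}\Gamma^{mn}\varepsilon=8w\Gamma_i\zeta,\qquad Y[\zeta]\varepsilon=-8w\zeta-2r\varepsilon . \tag{B.7}$$

For $\lambda\in S_+$ we have

$$w\lambda+2(\bar\varepsilon\Gamma^i\lambda)\Gamma_i\zeta-\tfrac14(\bar\varepsilon\Gamma^{mn}\zeta)\Gamma_{mn}\lambda=(\bar\lambda\zeta)\varepsilon-(\bar\lambda\Gamma^i\zeta)\Gamma_i\varepsilon-\tfrac14(\bar\lambda\Gamma^{mn}\zeta)\Gamma_{mn}\varepsilon . \tag{B.8}$$

Indeed, (B.2) and (B.3) reduce the component $B$ of each side to

$$w\lambda_B+2(\bar\lambda_A\zeta_B)\varepsilon_A-2(\bar\varepsilon_B\zeta_A)\lambda_A .$$

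For $\lambda\in S_-$ we have

$$8w\lambda+4(\bar\varepsilon\Gamma^m\lambda)\Gamma_m\zeta+(\bar\varepsilon\Gamma^{mn}\zeta)\Gamma_{mn}\lambda=4(\bar\lambda\Gamma^m\Gamma^i\zeta)\Gamma_i\Gamma_m\varepsilon . \tag{B.9}$$

To prove it, drop the condition on $\bar\varepsilon\Gamma^i\zeta$ for the moment. By trilinearity we may take $\varepsilon=a\otimes\mathsf a$, $\zeta=b\otimes\mathsf b$ and $\lambda=c\otimes\mathsf c$, where $\mathsf a,\mathsf b,\mathsf c$ commute. Put

$$\mathsf X=(\mathsf a\Gamma^m\mathsf c)\Gamma_m\mathsf b,\qquad \mathsf X'=(\mathsf b\Gamma^m\mathsf c)\Gamma_m\mathsf a .$$

Then

$$\mathsf X+\mathsf X'=2(\mathsf a\cdot\mathsf b)\mathsf c,\qquad (\mathsf a\Gamma^{mn}\mathsf b)\Gamma_{mn}\mathsf c=2(\mathsf X'-\mathsf X).$$

The first relation says that the $\Gamma_m\mathsf a$ form an orthogonal basis of $\mathbf 8_c$, each of length $|\mathsf a|$. The second holds because $\Lambda^2\mathbf 8_s\otimes\mathbf 8_c$ contains $\mathbf 8_c$ once. Its coefficient is fixed by replacing $\mathsf a\otimes\mathsf b$ with $\Gamma^{mn}$.

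Set $a'=(\bar ac)b$ and $b'=(\bar bc)a$. By (B.2), the two sides of (B.9) are

$$-4(a'+b')(\mathsf X+\mathsf X')+4a'\mathsf X-2(a'+b')(\mathsf X'-\mathsf X)\qquad\text{and}\qquad -4(2a'+b')\mathsf X' .$$

Their difference is

$$2(a'-b')(\mathsf X+\mathsf X')=-4(\bar\varepsilon\Gamma^i\zeta)\,\Gamma_ic\otimes\mathsf c ,$$

which vanishes under our condition.

Finally, setting $\lambda=\Gamma_m\zeta$ in (B.9) and using (B.7) gives

$$2(\bar\varepsilon\Gamma_{nm}\zeta)\Gamma^n\zeta-r_{inm}\Gamma^i\Gamma^n\varepsilon=\Gamma_m(r\varepsilon-4w\zeta). \tag{B.10}$$
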